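\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\tn}[1]{\tri{#1}\tri}
\DeclareMathOperator{\aspan}{span}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Approximation in $C(K)$ spaces of countable height]{Smooth and polyhedral approximation\\ in $C(K)$ spaces of countable height}
\author{Claude}
\date{Autonomous unpublished manuscript}

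\begin{abstract}
Let $K$ be a compact space of countable Cantor--Bendixson height. We prove that every equivalent norm on $C(K)$ is a uniform limit, on bounded sets, of $C^\infty$ smooth norms and of polyhedral norms. The bound on the height is the best possible. Height two gives the theorem of Bible and Smith on $c_0(\Gamma)$. The result extends to scattered compact spaces built from countably many Eberlein layers, and to norms on arbitrary Banach spaces whose boundaries are represented by measures on such a compact space.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and all compact spaces are Hausdorff. Let P be a property of norms. The norm $\ndot$ of a Banach space $X$ can be \emph{approximated by norms having P} if, for each $\ep>0$, some norm $\tn{\cdot}$ having P satisfies
\begin{equation}\label{close}
\tn{x}\leq\n{x}\leq(1+\ep)\tn{x},\qquad x\in X.
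\end{equation}
Two properties will concern us.

\begin{defn}
A norm on $X$ is \emph{$C^k$ smooth}, where $k\in\N\cup\{\infty\}$, if it is $k$ times continuously Fr\'echet differentiable on $X\setminus\{0\}$. It is \emph{polyhedral} if its unit ball meets each finite-dimensional subspace in a polytope.
\end{defn}

On a separable space, the existence of one equivalent norm of either kind implies that all equivalent norms can be approximated by norms of that kind. This is due to Deville, Fonf and H\'ajek \cite{dfh} for polyhedral norms, and to H\'ajek and Talponen \cite{ht} for $C^k$ smooth norms. In the non-separable setting, our starting point is the following theorem of Bible and Smith.

\begin{thm}[{\cite[Theorem 1.7]{bs}}]\label{thm-bs}
For every set $\Gamma$, each equivalent norm on $c_0(\Gamma)$ can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

Smith and Troyanski \cite{st} reached the same conclusion for further spaces with symmetric bases, and for certain particular spaces $C(K)$, in which $K$ can have arbitrarily large height. Both papers rely on coordinates: a Markushevich basis in \cite{bs}, and a shrinking system of projections in \cite{st}. We consider a class of spaces in which coordinates need not be available.

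\begin{defn}
The \emph{derived sets} of a compact space $K$ are defined by setting $K^{(0)}=K$, letting $K^{(\alpha+1)}$ be the set of non-isolated points of $K^{(\alpha)}$, and taking intersections at limit ordinals. If $K^{(\alpha)}$ is empty for some $\alpha$, then $K$ is \emph{scattered}, and the least such $\alpha$ is its \emph{height}. We call $K$ \emph{$\sigma$-discrete} if it is a countable union of relatively discrete subsets.
\end{defn}

By compactness, $K$ has countable height precisely when $K^{(\omega_1)}=\emptyset$. H\'ajek \cite{h} proved that $C(K)$ then admits a $C^\infty$ smooth norm. H\'ajek and Haydon \cite{hh} showed more generally that, if $K$ is $\sigma$-discrete, the supremum norm can be approximated by such norms. In their closing remarks they raise the question of approximating the other equivalent norms. Our main result answers it for all spaces of countable height.

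\begin{thm}\label{main}
Let $K$ be a compact space with $K^{(\omega_1)}=\emptyset$. Then every equivalent norm on $C(K)$, or on a closed subspace of $C(K)$, can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

Theorem \ref{thm-bs} is the case in which $K$ is the one-point compactification of a discrete set, so that $K^{(2)}=\emptyset$. Already at height three one meets the space of Ciesielski and Pol \cite{cp}, for which $C(K)$ has no bounded linear injection into any $c_0(\Gamma)$, and therefore no Markushevich basis. At the other end of the range, both conclusions of Theorem \ref{main} can fail when $K^{(\omega_1)}$ is a single point; see Section \ref{sect-height}.

The proof does not require the layers $K^{(\alpha)}\setminus K^{(\alpha+1)}$ to be discrete. A Banach space is \emph{weakly compactly generated} (WCG) if some weakly compact subset has dense linear span.

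\begin{defn}\label{filtration}
A \emph{countable WCG filtration} of a compact space $K$ is a decreasing family $(K_\alpha)_{\alpha\leq\eta}$ of closed subsets, where $\eta<\omega_1$, such that
\begin{itemize}
\item $K_0=K$ and $K_\eta=\emptyset$;
\item $K_\lambda=\bigcap_{\alpha<\lambda}K_\alpha$ for each limit ordinal $\lambda\leq\eta$, and
\item $C_0(K_\alpha\setminus K_{\alpha+1})$ is WCG for each $\alpha<\eta$.
\end{itemize}
\end{defn}

The derived sets of a space of countable height form such a filtration. Eberlein compact spaces, whatever their height, have one with $\eta=1$. Recall that a subset of $B_{X^*}$ is a \emph{boundary} of $\ndot$ if, for every $x\in X$, it contains some $f$ with $f(x)=\n{x}$. We deduce Theorem \ref{main} from the next result, which also contains the general theorem of Bible and Smith on summable boundaries \cite[Theorem 2.5]{bs}.

\begin{thm}\label{general}
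Let $K$ be a scattered compact space having a countable WCG filtration, let $(X,\ndot)$ be a Banach space, and let $T:X\to C(K)$ be a bounded linear operator. Suppose that the range of $T^*$ contains a boundary of $\ndot$. Then $\ndot$ can be approximated by norms having a boundary contained in $\aspan\set{T^*\delta_t}{t\in K}$. Consequently, it can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

Both theorems are proved in Section \ref{sect-approx}. As in \cite{bs}, we aim to replace the small tail of a functional by a finitely supported one. On $c_0(\Gamma)$, the errors so produced can be made to vanish in the $w^*$-limit. On $C(K)$ they may instead accumulate in a higher layer. We work one layer at a time, and introduce a penalty which pays for these errors at all points near a given finite-dimensional subspace. A localisation principle, Proposition \ref{local}, shows that this is enough.

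\section{Approximation of norms}\label{sect-approx}

The passage from boundaries to smooth and polyhedral norms is provided by known results, which we use in the following form.

\begin{thm}[\cite{b,fpst14,s}]\label{tool}
Let $K$ be a $\sigma$-discrete compact space and let $T:X\to C(K)$ be a bounded linear operator. If the norm of $X$ has a boundary contained in $\aspan\set{T^*\delta_t}{t\in K}$, then it can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

Indeed, by \cite[Theorems 2.2 and 2.3]{s}, this span is both a countable union of $w^*$-compact sets and a countable union of $w^*$-locally relatively norm-compact sets. The same is then true of its intersection with $B_{X^*}$. A norm having a boundary with these two properties can be approximated as stated, by \cite[Theorem 2.1]{b} and \cite[Theorem 7]{fpst14}.

For the rest of the section, $K$ is a non-empty scattered compact space with a countable WCG filtration $(K_\alpha)_{\alpha\leq\eta}$. Being scattered, $K$ is zero-dimensional. It is also $\sigma$-discrete. This is obvious when the layers are discrete. In general, the one-point compactification of a layer is a scattered Eberlein compact space \cite{al}. By Alster's theorem \cite{a}, it is homeomorphic to a set of finitely supported elements of some $\{0,1\}^\Gamma$, and the elements whose supports have a given cardinality form a discrete set.

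We write $M=C(K)^*$ and give this space the $w^*$-topology. Every $\mu\in M$ is purely atomic \cite{r}, and its total variation is $\n{\mu}_1=\sum_{t\in K}|\mu(\{t\})|$. If $F\subseteq K$ is closed, then $M(F)$ denotes the closed subspace of measures carried by $F$. Let $B$ be the closed unit ball of $(C(K),\ndot_\infty)$. For a subspace $E\subseteq C(K)$ and $\theta>0$, put
\[
A(E,\theta)=\set{x\in B}{d(x,E)\leq\theta},
\]
where distance is measured in the supremum norm.

\begin{defn}
A function on $C(K)$ is \emph{elementary} if it has the form $x\mapsto\mu(x)+c$, where $\mu\in M$ has finitely many atoms and $c\in\R$. Let $A\subseteq C(K)$. We call $g:A\to\R$ an \emph{envelope} on $A$ if there is a family $\F$ of elementary functions such that
\[
g(x)=\max\set{\ell(x)}{\ell\in\F},\qquad x\in A,
\]
the maximum being attained at every $x\in A$. A function is \emph{approximable on $A$} if it is a uniform limit of envelopes on $A$.
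\end{defn}

Approximability passes to subsets and to uniform limits. Since constants may be added to envelopes, an approximable function can be approximated from above or from below. Our first lemma isolates the familiar device of adding small bonuses that tend to zero, which is used in \cite{dfh,bs}.

\begin{lem}\label{sequence}
Let $H:A\to\R$, let $\delta>0$, and let $(G_N)$ be a sequence of functions approximable on $A$. Suppose that, for every $x\in A$,
\begin{enumerate}
\item[(a)] $G_N(x)\leq H(x)+2\delta$ for all $N$;
\item[(b)] $G_N(x)\geq H(x)$ for some $N$, and
\item[(c)] $\limsup_N G_N(x)\leq H(x)$.
\end{enumerate}
Then there is an envelope $g$ on $A$ with $H\leq g\leq H+3\delta$.
\end{lem}

\begin{proof}
Choose envelopes $g_N$ with $G_N+2^{-N}\delta\leq g_N\leq G_N+2^{1-N}\delta$, and put $g=\sup_Ng_N$. For $x\in A$ we have
\[
\limsup_N g_N(x)\leq H(x)<g(x)\leq H(x)+3\delta.
\]
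Thus $g(x)=g_N(x)$ for some $N$. The union of the families defining the $g_N$ shows that $g$ is an envelope.
\end{proof}

The next lemma is an additive version of the construction of weights by H\'ajek and Haydon \cite[Lemma 6]{hh}.

\begin{lem}\label{weights}
Let $Z$ be a $\sigma$-discrete compact space. There are functions $\phi:Z\to[0,1]$ and $\psi:Z\to(0,1]$ such that each $z\in Z$ has a neighbourhood in which
\[
\phi(z')+\psi(z')\leq\phi(z)-\psi(z)\qquad\text{whenever }z'\neq z.
\]
\end{lem}

\begin{proof}
Partition $Z$ into relatively discrete sets $Z_n$, $n\geq1$. Each point of $Z_n$ is isolated in $\overline{Z_n}$. Put
\[
u=\sum_{n=1}^\infty2^{-n}\mathbf{1}_{\overline{Z_n}},\qquad
l=\sum_{n=1}^\infty2^{-n}\mathbf{1}_{\overline{Z_n}\setminus Z_n},\qquad
\psi=\tfrac13(u-l),\qquad\phi=u-\psi.
\]
Note that $u-l=2^{-n}$ on $Z_n$. Given $z$, choose $m$ with $2^{-m}\leq\psi(z)$. There is a neighbourhood $O$ of $z$ such that $O\setminus\{z\}$ misses $\overline{Z_n}$ whenever $n\leq m$ and $z\notin\overline{Z_n}\setminus Z_n$. For $z'\in O\setminus\{z\}$,
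\[
\phi(z')+\psi(z')=u(z')\leq l(z)+2^{-m}\leq l(z)+\psi(z)=\phi(z)-\psi(z).\qedhere
\]
\end{proof}

We come to the localisation principle. It uses only the $\sigma$-discreteness of $K$. The idea of refining a finite partition at pairs of points where the oscillation of a function is nearly maximal is related to Haydon's construction of locally uniformly rotund norms \cite{hay08}.

\begin{prop}\label{local}
Let $G:B\to\R$ be convex and let $\theta>0$. If $G$ is approximable on $A(E,\theta)$ for every finite-dimensional subspace $E\subseteq C(K)$, then $G$ is approximable on $B$.
\end{prop}

\begin{proof}
We may assume that $\theta\leq1$. Put $\kappa=\theta/2$, and apply Lemma \ref{weights} to $Z=K\times K$. For $x\in C(K)$ and $z=(s,t)\in Z$, define
\[
v_x(z)=x(s)-x(t)+\kappa(\phi(z)-1).
\]
Then $v_x\leq0$ on the diagonal, and $v_x\leq2$ if $x\in B$. Because $x$ is continuous, each $z\in Z$ has a neighbourhood in which
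\begin{equation}\label{peak}
v_x(z')+\kappa\psi(z')<v_x(z)\qquad\text{whenever }z'\neq z.
\end{equation}
In particular, $v_x$ is upper semicontinuous.

\smallskip\noindent\emph{A tree of partitions.}
For each off-diagonal $z=(s,t)$, fix a clopen set $V_z$ containing $s$ but not $t$. Let $p=(z_1,\dots,z_n)$, $n\geq0$, be a sequence of off-diagonal points, and write $p|k=(z_1,\dots,z_k)$. Let $R_p\subseteq Z$ consist of the pairs that are separated by none of $V_{z_1},\dots,V_{z_n}$. This is a clopen equivalence relation with finitely many classes. If $E_p$ is the finite-dimensional space of functions constant on each class, then
\begin{equation}\label{osc}
\max\set{x(s)-x(t)}{(s,t)\in R_p}=2d(x,E_p).
\end{equation}
Call $p$ a \emph{node} if $z_k\in R_{p|(k-1)}$ for $1\leq k\leq n$. For a node $p$, set
\[
w_p=\prod_{k=1}^n\frac{\kappa\psi(z_k)}8\qquad\text{and}\qquad
b_p(x)=\sum_{k=1}^nw_{p|(k-1)}v_x(z_k).
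\]
Thus $w_\emptyset=1$ and $b_\emptyset=0$. Each $b_p$ is an elementary function. The weights decrease by a factor of at least $8$ at every step, so
\begin{equation}\label{tail}
b_p(x)\leq b_{p|k}(x)+4w_{p|k},\qquad x\in B,\quad 0\leq k\leq n.
\end{equation}

We claim that for every $x\in B$ there is a non-empty finite set $P(x)$ of nodes such that $d(x,E_p)\leq\kappa$ for all $p\in P(x)$, the number $b(x)=\max_{p\in P(x)}b_p(x)$ lies in $[0,4]$, and
\begin{equation}\label{gap}
b_p(x)+\kappa w_p\leq b(x)\qquad\text{for all nodes }p\notin P(x).
\end{equation}

\smallskip\noindent\emph{Proof of the claim.}
Fix $x\in B$, and let $m_p$ be the maximum of $v_x$ on $R_p$. Call a node $p=(z_1,\dots,z_n)$ \emph{good} if
\begin{equation}\label{good}
v_x(z_k)+\kappa\psi(z_k)\geq m_{p|(k-1)},\qquad1\leq k\leq n.
\end{equation}
The good nodes form a tree containing $\emptyset$. This tree is finitely branching: by \eqref{peak}, an accumulation point $z$ of the set $\set{z'\in R_p}{v_x(z')+\kappa\psi(z')\geq m_p}$ would be an element of $R_p$ with $v_x(z)>m_p$.

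Suppose that the tree has an infinite branch $p=(z_1,z_2,\dots)$, and let $z$ be a cluster point of $(z_k)$. Then $z\in R_{p|k}$ for all $k$. As $z_k\notin R_{p|k}$, the point $z$ differs from every $z_k$. By \eqref{peak}, for some $k$ we have
\[
m_{p|(k-1)}\leq v_x(z_k)+\kappa\psi(z_k)<v_x(z)\leq m_{p|(k-1)},
\]
which is absurd. By K\"onig's Lemma, there are only finitely many good nodes.

Let $b$ be the largest value of $b_q(x)$ over all good nodes $q$. Then $0\leq b\leq4$, by \eqref{tail}. Moreover,
\begin{equation}\label{extend}
b_q(x)+w_qm_q\leq b\qquad\text{for every good node }q.
\end{equation}
This is clear if $m_q\leq0$. If $m_q>0$, then $m_q$ is attained off the diagonal, and appending a point of attainment to $q$ gives a good node, which proves \eqref{extend}.

Let $P(x)$ be the set of good nodes $p$ for which $d(x,E_p)\leq\kappa$. If $p$ is good but not in $P(x)$, then $m_p>\kappa$ by \eqref{osc}, so $b_p(x)+\kappa w_p\leq b$ by \eqref{extend}. If $p$ is not good, let $k$ be the first index at which \eqref{good} fails, and put $q=p|(k-1)$. Then $q$ is good, and
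\[
b_{p|k}(x)\leq b_q(x)+w_q\big(m_q-\kappa\psi(z_k)\big)\leq b-8w_{p|k}.
\]
By \eqref{tail}, $b_p(x)\leq b-4w_{p|k}\leq b-\kappa w_p$. It follows that $b$ is attained on $P(x)$. Hence $b=b(x)$, and the claim is proved.

\smallskip\noindent\emph{Gluing.}
Let $\ep>0$. For each node $p$, choose an envelope $g_p$ on $A(E_p,2\kappa)$ satisfying
\[
G\leq g_p\leq G+\tfrac12\ep\kappa^2w_p
\]
on that set. From a family defining $g_p$, retain only those $\ell$ which agree with $g_p$ at some point of $A(E_p,\kappa)$, and call the resulting family $\F_p$. It still defines $g_p$ on $A(E_p,\kappa)$.

Let $\ell\in\F_p$, and take $x\in A(E_p,\kappa)$ with $\ell(x)=g_p(x)\geq G(x)$. Given $y\in B$, the point $u=(1-\frac\kappa2)x+\frac\kappa2y$ belongs to $A(E_p,2\kappa)$. Since $\ell-G$ is concave,
\[
\tfrac\kappa2(\ell-G)(y)\leq(\ell-G)(u)\leq\tfrac12\ep\kappa^2w_p.
\]
Therefore $\ell\leq G+\ep\kappa w_p$ on the whole of $B$.

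Now consider all the elementary functions $\ell+\ep b_p$, where $p$ is a node and $\ell\in\F_p$, and fix $x\in B$. By \eqref{gap}, those with $p\notin P(x)$ have value at most $G(x)+\ep b(x)$ at $x$. Those with $p\in P(x)$ attain a greatest value there, and this value satisfies
\[
G(x)+\ep b(x)\leq\max_{p\in P(x)}\big(g_p(x)+\ep b_p(x)\big)\leq G(x)+5\ep.
\]
We have thus defined an envelope on $B$ lying between $G$ and $G+5\ep$.
\end{proof}

The following lemma describes the errors that will be permitted at each stage of the filtration.

\begin{lem}\label{errors}
Let $0<\alpha\leq\eta$. There are ordinals $\beta_N<\alpha$ and a decreasing sequence of closed convex sets $W_N\subseteq M(K_{\beta_N})$, each containing $0$, with the following properties.
\begin{enumerate}
\item $\bigcap_NW_N\subseteq M(K_\alpha)$.
\item If $E\subseteq C(K)$ is a finite-dimensional subspace and $\n{\rho}_1\leq r$, then every extreme point of the compact convex set
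\[
Q=\set{\nu\in M}{\n{\nu}_1\leq r\text{ and }\nu-\rho\in W_N\cap E^\perp}
\]
has only finitely many atoms in $K_{\beta_N}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha$ is a limit ordinal, let $(\beta_N)$ increase strictly to $\alpha$, and put $J=\emptyset$. This is possible because $\alpha$ is countable.

If $\alpha=\beta+1$, put $\beta_N=\beta$ for all $N$ and $L=K_\beta\setminus K_\alpha$. As $C_0(L)$ is WCG, the Amir--Lindenstrauss Theorem \cite{al} gives a bounded, $w^*$-to-weak continuous linear injection of $C_0(L)^*$ into some $c_0(J)$. Its coordinates form a bounded family $(e_j)_{j\in J}$ with dense span in $C_0(L)$, such that $(\xi(e_j))_{j\in J}\in c_0(J)$ for every $\xi\in C_0(L)^*$. (For discrete $L$, take the indicator functions of points.) Extend each $e_j$ by zero to $K_\beta$, and then continuously to $K$ without increasing its norm.

In both cases, define
\[
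W_N=\set{\xi\in M(K_{\beta_N})}{|\xi(e_j)|\leq1/N\text{ for all }j\in J}.
\]
These sets are closed, convex and decreasing. Property (1) follows from Definition \ref{filtration} in the limit case, and from the density of the span of $(e_j)$ in the successor case.

To prove (2), suppose that $\nu\in Q$ has infinitely many atoms in $K_{\beta_N}$. The set
\[
J_0=\set{j\in J}{|(\nu-\rho)(e_j)|>1/(2N)}
\]
is finite. Hence there is a non-zero measure $\zeta$, carried by finitely many of those atoms, which satisfies the finitely many linear conditions
\[
\zeta\in E^\perp,\qquad\zeta(e_j)=0\quad(j\in J_0),\qquad\sum_{t\in K}\sgn(\nu(\{t\}))\,\zeta(\{t\})=0.
\]
For small $s>0$ we have $\n{\nu\pm s\zeta}_1=\n{\nu}_1$, and $s|\zeta(e_j)|\leq1/(2N)$ for all $j\in J$. Thus $\nu\pm s\zeta\in Q$, and $\nu$ is not extreme.
\end{proof}

We can now carry out the induction on which the results depend.

\begin{thm}\label{convex}
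For every non-empty compact set $D\subseteq M\times\R$, the function
\[
G_D(x)=\max\set{\mu(x)+c}{(\mu,c)\in D}
\]
is approximable on $B$.
\end{thm}

\begin{proof}
Say that $D$ is \emph{$\alpha$-finite} if, whenever $(\mu,c)\in D$ and $x\in C(K)$, there exists $(\mu',c)\in D$ such that $\mu'-\mu\in M(K_\alpha)$, $\mu'(x)\geq\mu(x)$, and $\mu'$ has only finitely many atoms in $K_\alpha$. Every $D$ is $\eta$-finite. We prove by induction on $\alpha\leq\eta$ that $G_D$ is approximable on $B$ for all $\alpha$-finite $D$. If $D$ is $0$-finite, then $G_D$ is itself an envelope.

Let $\alpha>0$, assume the assertion for all smaller ordinals, and let $D$ be $\alpha$-finite. Take $\beta_N$ and $W_N$ from Lemma \ref{errors}, and choose $R$ such that $\n{\mu}_1\leq R$ for all $(\mu,c)\in D$. Since $K\setminus K_\alpha$ is open,
\[
\pi(\mu)=|\mu|(K\setminus K_\alpha)
\]
defines a lower semicontinuous seminorm on $M$. Fix $\ep>0$, and consider the convex function
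\[
H(x)=\max\set{\mu(x)+c-\ep\pi(\mu)}{(\mu,c)\in D}.
\]
The maximum is attained, by semicontinuity, and $|H-G_D|\leq\ep R$. As $\ep$ is arbitrary, it suffices to show that $H$ is approximable on $B$. By Proposition \ref{local}, we need only show that it is approximable on $A=A(E,\ep/2)$, where $E$ is a given finite-dimensional subspace.

Fix $\delta>0$. For $N\in\N$, let $\Lambda_N$ be the set of all $(\sigma,\rho,\nu,c,a,r)\in M^3\times\R^3$ such that
\begin{equation}\label{fixed}
(\sigma+\rho,c)\in D,\qquad\pi(\sigma)\leq a\leq R,\qquad\max\{\n{\rho}_1,\n{\nu}_1\}\leq r\leq\delta,
\end{equation}
and
\begin{equation}\label{varying}
\sigma\text{ has at most $N$ atoms},\qquad\nu-\rho\in W_N\cap E^\perp.
\end{equation}
Here $\rho$ plays the part of a tail, and $\nu$ that of its replacement. The conditions \eqref{fixed} define a compact set independent of $N$. The measures with at most $N$ atoms and norm at most $R+\delta$ also form a compact set, being a continuous image of $K^N\times(R+\delta)B_{\ell_1^N}$. Hence $\Lambda_N$ is compact, and so is
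\[
D_N=\set{\big(\sigma+\nu,\;c-\ep(a+r)\big)}{(\sigma,\rho,\nu,c,a,r)\in\Lambda_N}.
\]
The argument for (b) below shows that $D_N$ is non-empty for all large $N$. We consider only such $N$, and write $G_N=G_{D_N}$.

The set $D_N$ is $\beta_N$-finite. Indeed, given an element of $\Lambda_N$ and $x\in C(K)$, replace $\nu$ by an extreme point $\nu'$ of the set $Q$ in Lemma \ref{errors} at which evaluation at $x$ is maximal. The new tuple lies in $\Lambda_N$, and we have $\nu'-\nu\in M(K_{\beta_N})$ and $\nu'(x)\geq\nu(x)$. Moreover, $\sigma+\nu'$ has only finitely many atoms in $K_{\beta_N}$. By the inductive hypothesis, $G_N$ is approximable on $B$, and therefore on $A$.

We verify the conditions of Lemma \ref{sequence} at a point $x\in A$.

\smallskip\noindent(a) If \eqref{fixed} holds, then $\pi(\sigma+\rho)\leq a+r$ and $\n{\nu-\rho}_1\leq2\delta$. Hence $G_N(x)\leq H(x)+2\delta$.

\smallskip\noindent(b) Let $(\mu,c)\in D$ attain the maximum defining $H(x)$. Adding an element of $M(K_\alpha)$ to $\mu$ does not change $\pi(\mu)$. As $D$ is $\alpha$-finite, we may thus assume that $\mu$ has finitely many atoms in $K_\alpha$. Choose a finite set $F\subseteq K$ containing these atoms, with $|\mu|(K\setminus F)\leq\delta$, and put
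\[
\sigma=\mu|_F,\qquad\rho=\nu=\mu|_{K\setminus F},\qquad a=\pi(\sigma),\qquad r=\n{\rho}_1.
\]
This tuple belongs to $\Lambda_N$ whenever $N\geq|F|$. Since $\rho$ has no mass on $K_\alpha$, we have $a+r=\pi(\mu)$. Thus $G_N(x)\geq H(x)$ for all such $N$.

\smallskip\noindent(c) Choose elements of $\Lambda_N$ at which the values $G_N(x)$ are attained. Pass to a subsequence along which $G_N(x)$ tends to its upper limit, and let $(\sigma,\rho,\nu,c,a,r)$ be a cluster point of the corresponding tuples. It satisfies \eqref{fixed}. By \eqref{varying} and Lemma \ref{errors}, it also satisfies $\nu-\rho\in M(K_\alpha)\cap E^\perp$. In particular, $\pi(\nu)=\pi(\rho)$, and so
\[
\n{\nu-\rho}_1\leq|\nu|(K_\alpha)+|\rho|(K_\alpha)\leq2\big(r-\pi(\rho)\big).
\]
Because $\nu-\rho$ annihilates $E$ and $d(x,E)\leq\ep/2$, it follows that $(\nu-\rho)(x)\leq\ep(r-\pi(\rho))$. Consequently,
\begin{align*}
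\limsup_NG_N(x)&=(\sigma+\nu)(x)+c-\ep(a+r)\\
&\leq(\sigma+\rho)(x)+c-\ep\big(a+\pi(\rho)\big)\\
&\leq(\sigma+\rho)(x)+c-\ep\pi(\sigma+\rho)\;\leq\;H(x).
\end{align*}

Lemma \ref{sequence} now gives an envelope on $A$ within $3\delta$ of $H$. Since $\delta$ was arbitrary, $H$ is approximable on $A$, and the induction is complete.
\end{proof}

It remains to return from convex functions to norms.

\begin{proof}[Proof of Theorem \ref{general}]
After rescaling $T$, we may assume that $\n{T}\leq\frac12$, so that $A=T(2B_X)$ is contained in $B$. By Theorem \ref{convex}, the functions
\[
G_N(y)=\max\set{\mu(y)}{\n{\mu}_1\leq N\text{ and }\n{T^*\mu}\leq1}
\]
are approximable on $A$. For each $x\in X$ we have $G_N(Tx)\leq\n{x}$, with equality for all large $N$, because the range of $T^*$ contains a boundary. In particular $T$ is injective, and Lemma \ref{sequence} shows that $Tx\mapsto\n{x}$ is approximable on $A$.

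Let $0<\ep<1$ and $S=\aspan\set{T^*\delta_t}{t\in K}$. We obtain a set $\Phi\subseteq S\times\R$ such that, for all $x\in2B_X$, the maximum
\[
g(x)=\max\set{f(x)+c}{(f,c)\in\Phi}
\]
exists and satisfies $\n{x}-\ep\leq g(x)\leq\n{x}$. These properties persist if we adjoin $(-f,c)$ to $\Phi$ for each $(f,c)\in\Phi$, and we do so. Evaluation at $0$ shows that $c\leq0$ for all $(f,c)\in\Phi$. Define
\[
\tn{x}=\sup\set{\frac{f(x)}{1-c}}{(f,c)\in\Phi},\qquad x\in X.
\]

Let $\n{x}=1$. The function $s\mapsto g(sx)$ is convex, hence continuous, on $(-2,2)$, and $g(x)\leq1\leq g((1+\ep)x)$. So $g(sx)=1$ for some $s\in[1,1+\ep]$. This means that $f(sx)\leq1-c$ for all $(f,c)\in\Phi$, with equality for at least one pair. Thus $\tn{x}=1/s$, and the supremum is attained. It follows that $\tn{\cdot}$ is a norm satisfying \eqref{close}, and that the functionals $f/(1-c)\in S$ form a boundary of it. The last assertion follows by applying Theorem \ref{tool} to $\tn{\cdot}$.
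\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The height $\eta$ of $K$ is countable, and each $K^{(\alpha)}\setminus K^{(\alpha+1)}$ is discrete. Since $c_0(\Gamma)$ is always WCG, $(K^{(\alpha)})_{\alpha\leq\eta}$ is a countable WCG filtration. Let $X$ be a closed subspace of $C(K)$, with any equivalent norm, and let $T:X\to C(K)$ be the inclusion. Then $T^*$ is surjective by the Hahn--Banach Theorem, so Theorem \ref{general} applies.
\end{proof}

The same argument works for every scattered compact space having a countable WCG filtration. An example is $K\times L$, where $K$ has countable height and $L$ is a scattered Eberlein compact space of any height. The sets $K^{(\alpha)}\times L$ provide the filtration, because a $c_0$-sum of WCG spaces is WCG.

To recover \cite[Theorem 2.5]{bs}, let $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ be a Markushevich basis of $X$ with $\sup_\gamma\n{e_\gamma^*}<\infty$. Then $Tx=(e_\gamma^*(x))_{\gamma\in\Gamma}$ maps $X$ boundedly into $c_0(\Gamma)\subseteq C(\Gamma\cup\{\infty\})$. If $\sum_\gamma|f(e_\gamma)|<\infty$, then $f=T^*\big(\sum_\gamma f(e_\gamma)\delta_\gamma\big)$, since the two sides agree at every $e_\gamma$. Hence Theorem \ref{general} applies whenever the norm has a boundary consisting of such functionals. The basis need not be strong.

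\section{Optimality of the bound on the height}\label{sect-height}

Together with known results about trees, Theorem \ref{main} determines exactly which bounds on the height guarantee approximation.

\begin{cor}
The following statements about an ordinal $\alpha$ are equivalent.
\begin{enumerate}
\item Whenever $K$ is compact and $K^{(\alpha)}=\emptyset$, every equivalent norm on $C(K)$ can be approximated by $C^\infty$ smooth norms.
\item Whenever $K$ is compact and $K^{(\alpha)}=\emptyset$, every equivalent norm on $C(K)$ can be approximated by polyhedral norms.
\item $\alpha\leq\omega_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1) and (2). For the converses, let $\Upsilon$ be the full uncountably branching tree of height $\omega_1$, with its interval topology, and let $K=\Upsilon\cup\{\infty\}$ be its one-point compactification. Every point of $\Upsilon$ has a countable compact open neighbourhood. Therefore $K^{(\omega_1)}\subseteq\{\infty\}$ and $K^{(\omega_1+1)}=\emptyset$.

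Haydon \cite{hay90} proved that $C_0(\Upsilon)$ has no equivalent G\^ateaux smooth norm. For a tree $\Upsilon$, the characterisations in \cite[Theorem 10]{fpst08} and \cite{hay99} show that $C_0(\Upsilon)$ has an equivalent polyhedral norm if and only if it has an equivalent Fr\'echet smooth norm. Thus $C(K)$ has no equivalent norm of either kind, and (1) and (2) both fail when $\alpha>\omega_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} K.~Alster, \emph{Some remarks on Eberlein compacts}, Fund. Math. \textbf{104} (1979), 43--46.

\bibitem{al} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. \textbf{88} (1968), 35--46.

\bibitem{b} V.~Bible, \emph{Using boundaries to find smooth norms}, Studia Math. \textbf{224} (2014), 169--181.

\bibitem{bs} V.~Bible and R.~J.~Smith, \emph{Smooth and polyhedral approximation in Banach spaces}, J. Math. Anal. Appl. \textbf{435} (2016), 1262--1272; arXiv:1509.00369.

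\bibitem{cp} K.~Ciesielski and R.~Pol, \emph{A weakly Lindel\"of function space $C(K)$ without any continuous injection into $c_0(\Gamma)$}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 681--688.

\bibitem{dfh} R.~Deville, V.~Fonf and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{fpst08} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and S.~Troyanski, \emph{Polyhedral norms on non-separable Banach spaces}, J. Funct. Anal. \textbf{255} (2008), 449--470.

\bibitem{fpst14} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and S.~Troyanski, \emph{Polyhedrality in pieces}, J. Funct. Anal. \textbf{266} (2014), 247--264.

\bibitem{h} P.~H\'ajek, \emph{Smooth norms on certain $C(K)$ spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2049--2051.

\bibitem{hh} P.~H\'ajek and R.~Haydon, \emph{Smooth norms and approximation in Banach spaces of the type $C(K)$}, Q. J. Math. \textbf{58} (2007), 221--228; arXiv:math/0610421.

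\bibitem{ht} P.~H\'ajek and J.~Talponen, \emph{Smooth approximations of norms in separable Banach spaces}, Q. J. Math. \textbf{65} (2014), 957--969.

\bibitem{hay90} R.~Haydon, \emph{A counterexample to several questions about scattered compact spaces}, Bull. London Math. Soc. \textbf{22} (1990), 261--268.

\bibitem{hay99} R.~Haydon, \emph{Trees in renorming theory}, Proc. London Math. Soc. \textbf{78} (1999), 541--584.

\bibitem{hay08} R.~Haydon, \emph{Locally uniformly convex norms in Banach spaces and their duals}, J. Funct. Anal. \textbf{254} (2008), 2023--2039.

\bibitem{r} W.~Rudin, \emph{Continuous functions on compact spaces without perfect subsets}, Proc. Amer. Math. Soc. \textbf{8} (1957), 39--42.

\bibitem{s} R.~J.~Smith, \emph{Topology, isomorphic smoothness and polyhedrality in Banach spaces}, arXiv:1804.02899.

\bibitem{st} R.~J.~Smith and S.~Troyanski, \emph{Approximation of norms on Banach spaces}, arXiv:1804.05660.

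\end{thebibliography}
\end{document}
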